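# Phase slips on nonlocal Kuramoto rings are domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how, and after how long, noise destroys a twisted state on a ring of $n$ Kuramoto oscillators with coupling range $r$. For every log-concave coupling kernel, an exact identity shows that changing the winding number costs at least as much as an Ising domain wall. This gives the energy barrier to leading order in $r/n$, uniformly in $r$. For every fixed $r$ it identifies the transition states and proves the Eyring–Kramers asymptotics conjectured by Berglund, Medvedev and Simpson. At fixed noise and large $r$, it gives the exact exponential lifetime of twisted states throughout the synchronized phase.

## 1. Introduction

### 1.1 The model

Let $J$ be even, with $J(0)=1$, and zero outside $[-1,1]$. Assume that on $[-1,1]$ it is continuous, positive and log-concave. Put $J_k=J(k/r)$. The choice $J=\mathbf 1_{[-1,1]}$ gives the usual $r$-nearest-neighbour model. For $n\ge3r+2$ consider

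$$d\theta_i=\sum_jJ_{j-i}\sin(\theta_j-\theta_i)\,dt+\sqrt{2\varepsilon}\,d\mathsf B_i,\qquad i\in\mathbb Z/n\mathbb Z,$$

with independent Brownian motions $\mathsf B_i$. Write $z_j=e^{\mathrm i\theta_j}\in\mathbb C=\mathbb R^2$. The process is reversible for the Gibbs measure $\mu\propto e^{-E/\varepsilon}d\theta$, where

$$E=\sum_{\{i,j\}}J_{i-j}(1-z_i\cdot z_j).$$

The twisted states are $\theta^q_j=2\pi qj/n$, up to a global rotation. For $q\ge1$, the barrier $H_q$ is the infimum of $\max E-E(\theta^q)$ over paths from $\theta^q$ to $\{\theta^p:|p|<q\}$.

### 1.2 Previous results

Linear stability of twisted states is understood for all $r$ [WSG, MT]. To our knowledge, sharp results on their lifetimes are confined to $r=1$, where the energy is a sum of functions of single increments.

In that case Berglund, Medvedev and Simpson [BMS] classified the equilibria and proved an Eyring–Kramers law; see also [De]. Cosco and Shapira [CS] found the logarithmic asymptotics of the lifetime in a joint limit of large $n$ and small noise. Caputo, Ott and Shapira [COS] estimated the relaxation time.

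For $r>1$, [BMS, §6.3] conjecture from numerical evidence that the barrier and $n$ times the prefactor have expansions like those for $r=1$. In [BMS, §7] they ask what happens when $r$ grows with $n$. De Vita, Fernández Bonder and Groisman [DFG] bound the cost of changing the winding number on random geometric rings by counting common neighbours. In our setting that gives a bound of order $r$, while the true order is $r^2$. At fixed noise, Banerjee [Ba] obtains exit times for exchangeable mean-field diffusions in terms of a minimax of the free energy. That model has no spatial structure.

### 1.3 New results

Define the local field $w_i=\sum_jJ_{i-j}z_j$, including the term $j=i$. Interpolate it linearly to a closed curve $w$. If $w$ avoids $0$, let $W$ be its winding number. Set

$$S=2\sum_{k=1}^rkJ_k,\qquad D=\sum_{k=1}^rk^2J_k .$$

Thus $S$ is the energy of the *domain wall* $\sigma$ on $\mathbb Z$, given by $\sigma_j=-1$ for $j\le0$ and $\sigma_j=1$ for $j\ge1$.

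**Theorem 1 (all ranges).** If $w$ has a zero, then $E\ge S$. For $1\le q\le n/(4r)$,

$$S-2\pi^2Dq^2/n\le H_q\le S .$$

For the usual model this gives $H_q=r(r+1)(1+O(q^2r/n))$ with an absolute constant, including on dense graphs with $r\sim\rho n$.

**Theorem 2 (the conjecture of [BMS]).** Fix $J$, $r$ and $q\ge1$, and work modulo rotations. The following hold for all sufficiently large $n$.

**(a)** There is a nondegenerate saddle $\theta^{q-1/2}$ of index one, with one increment $\pi+O(1/n)$ and all others $O(1/n)$. We have $H_q=E(\theta^{q-1/2})-E(\theta^q)$. Every optimal path passes through one of the $n$ translates of this saddle.

**(b)** Let $\tau$ be the hitting time of the union of sufficiently small fixed balls around $\theta^p$, $|p|<q$. Then $\mathbb E_{\theta^q}\tau\sim C_q\,e^{H_q/\varepsilon}$ as $\varepsilon\to0$, with $C_q$ given by (7).

**(c)** As $n\to\infty$,

$$H_q=S-\frac{2\pi^2D(q-\frac14)}n+O(n^{-2}),\qquad C_q=\frac{2\pi\sqrt\Delta}{\lambda n}\Big(1+\frac{\pi^2\gamma(q-\frac14)-\ell/2}{n}+O(n^{-2})\Big).$$

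The constants $\Delta,\lambda,\gamma>0$ and $\ell$ depend only on $J,r$ and are given in §3.

For the usual model in the units of [BMS], with coupling strength $K$, the barrier therefore tends to $Kr(r+1)/(2\pi)$, and $n$ times the prefactor tends to $\sqrt\Delta/(K\lambda)$. For $r=1$ one has $(\Delta,\lambda,\gamma,\ell)=(1,\frac43,1,2)$, which recovers their formula. Their $q$ is our $q-1$.

The last theorem needs no small-noise assumption. Take $\varepsilon=r/\beta$ with $\beta$ fixed. After a time change by the factor $r$, this is the standard noisy Kuramoto model, with coupling $1/r$ and noise amplitude $\sqrt{2/\beta}$. Its synchronized phase is $\beta\bar J>2$, where $\bar J=\int J$.

Let $\Lambda(h)=\log\frac1{2\pi}\int_0^{2\pi}e^{h\cdot e^{\mathrm i\theta}}d\theta$ and let $I$ be its Legendre transform. Let $U(m)=I(m)-\frac12\beta\bar J|m|^2+\text{const}$, normalized by $\min U=0$. In the synchronized phase, $U$ vanishes exactly on a circle $|m|=m_\beta\in(0,1)$.

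A *profile* is a measurable map from $\mathbb R$ to the closed unit disc. With the weak-* topology, profiles form a compact metrizable space $\mathcal X$. A configuration has profile $z^r(x)=z_{\lfloor rx\rfloor}$. Define

$$F(m)=\int U(m)\,dx+\frac\beta4\iint J(x-y)|m(x)-m(y)|^2\,dx\,dy,$$

$$F_*=\inf\{F(u):u\text{ real},\ u=\pm m_\beta\text{ near }\pm\infty\}.$$

An *optimal wall* is a real profile $u$ with $xu(x)\ge0$ and $F(u)=F_*$. We will see that $0<F_*<\infty$, and that optimal walls exist and are Lipschitz.

Let $\tau_0$ be the first time at which $w$ has a zero, and put

$$G_q=\{\min|w|\ge r\bar Jm_\beta/2,\ W=q\}.$$

As in [CS], the conditioned Gibbs measure $\mu(\cdot\mid G_q)$ represents the $q$-twisted state in the presence of noise.

**Theorem 3 (fixed noise).** Let $\beta\bar J>2$, $r\to\infty$ and $n/r\to\infty$.

**(a)** Suppose $\log n=o(r)$. Fix $q\in\mathbb Z$ and start from $\mu(\cdot\mid G_q)$. Let $\tau$ be $\tau_0$, the hitting time of $G_{q-1}$, or the hitting time of $G_{q+1}$. Then $r^{-1}\log\tau\to F_*$ in probability.

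**(b)** Suppose $\limsup r^{-1}\log n<F_*$ and start from $\mu$. Then $r^{-1}\log(n\tau_0)\to F_*$ in probability.

**(c)** In both cases, centre the profile at time $\tau_0$ at a site adjacent to a zero of $w$. Its distance in $\mathcal X$ to $\{au:|a|=1,\ u\text{ an optimal wall}\}$ tends to $0$ in probability.

A diagonal argument gives, on dense graphs with $r=\lfloor\rho n\rfloor$ and for every $\delta>0$,

$$\lim_{\rho\to0}\limsup_{n\to\infty}\mathbb P_{\mu(\cdot|G_q)}\big(|r^{-1}\log\tau-F_*|>\delta\big)=0 .$$

We do not compute the exact barrier at fixed $\rho>0$, and we do not claim that Theorem 2(b) is uniform in $n$.

Theorem 3 establishes, for a microscopic model, the phase-slip picture that Langer and Ambegaokar [LA] proposed in Ginzburg–Landau theory. The scalar problem defining $F_*$ is of the type studied in [COP, AB]. The main new step is the exact reduction of the vector minimax problem to this scalar problem (Lemmas 4 and 7).

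## 2. The folding identity

We use the classical total positivity of order two of log-concave kernels [Ka]:

$$J(x-y)J(x'-y')\ge J(x-y')J(x'-y)\quad\text{if }(x-x')(y-y')\ge0, \tag{1}$$

with the reverse inequality if $(x-x')(y-y')\le0$. Indeed, in the first case the two arguments on the left lie between those on the right and have the same sum.

Let $\mathcal I=\{-r,\dots,r+1\}$ and $t\in[0,1]$. Put $p_0=1-t$, $p_1=t$ and

$$\phi_j=\sum_{k=0}^1p_kJ_{j-k},\qquad b=\sum_{k,l=0}^1p_kp_lJ_{k-l}\in(0,1],\qquad \tilde J_{ij}=\sigma_i\sigma_j\Big(J_{i-j}-\frac{\phi_i\phi_j}b\Big).$$

**Lemma 4.** We have $\tilde J_{ij}\ge0$ and

$$E=S+\frac{(2t-1)^2-|w(t)|^2}{2b}+\frac12\sum_{\{i,j\}\subset\mathcal I}\tilde J_{ij}|\sigma_iz_i-\sigma_jz_j|^2+E_{\rm out}, \tag{2}$$

where $E_{\rm out}\ge0$ is the energy of the pairs not contained in $\mathcal I$.

*Proof.* We have

$$bJ_{i-j}-\phi_i\phi_j=\sum_{k,l}p_kp_l\,(J_{i-j}J_{k-l}-J_{i-l}J_{k-j}).$$

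Since $\sigma_i(i-k)\ge0$ for $k\in\{0,1\}$, (1) gives $\tilde J_{ij}\ge0$.

Since $n\ge3r+2$, no two sites of $\mathcal I$ interact around the back of the ring. Hence

$$E-E_{\rm out}-S=\frac12\sum_{i,j\in\mathcal I}J_{i-j}(\sigma_i\sigma_j-z_i\cdot z_j).$$

Substitute $J_{i-j}=\sigma_i\sigma_j\tilde J_{ij}+\phi_i\phi_j/b$, and use $\sum\phi_j\sigma_j=2t-1$ and $\sum\phi_jz_j=w(t)$. ∎

*Proof of Theorem 1.* The first claim follows from (2) after a translation.

For $|p|\le n/(4r)$, the field of $\theta^p$ is a positive multiple of $z$, so $W(\theta^p)=p$. Every path in the definition of $H_q$ therefore meets $\{E\ge S\}$. Since $E(\theta^q)\le2\pi^2Dq^2/n$, the lower bound follows.

For the upper bound take $\theta_j=\alpha j/n$, $1\le j\le n$, and decrease $\alpha$ from $2\pi q$ to $2\pi(q-1)$. The pairs straddling the bond $\{n,1\}$ contribute at most $S$. Every other pair contributes at most what it does in $\theta^q$. ∎

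## 3. Proof of Theorem 2

Constants $c,C>0$ are independent of $n$, except in §3.4. We write $\|\cdot\|$ for the $\ell^2$ norm.

### 3.1 Coordinates near a wall

Bond $i$ joins the sites $i$ and $i+1$. Let $P$ range over arcs of $1,\dots,r$ consecutive bonds, and write $\xi(P)=\sum_{i\in P}\xi_i$. Define symmetric matrices by

$$\langle\xi,T\xi\rangle=\sum_PJ_{|P|}\xi(P)^2,\qquad\langle\xi,B\xi\rangle=\sum_{P\ni0}J_{|P|}\xi(P)^2,\qquad A=T-2B .$$

Then $T\ge J_1$ and $T\mathbf 1=D\mathbf 1$. The matrix $B$ is supported on the indices $|i|<r$.

If $E\le\delta_0$, the increments of $\theta$ have norm $O(\sqrt{\delta_0})$ and sum to some $2\pi p$. For small $\delta_0$, the Hessian of $E$ in these variables is close to $T$. So each component of $\{E\le\delta_0\}$ is convex in the increments and has one twisted state as its unique, nondegenerate minimum.

Near a wall at bond $0$, write $\theta_{i+1}-\theta_i=\eta_i+\pi\mathbf 1_{i=0}$. The energy becomes

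$$V(\eta)=\sum_{P\not\ni0}J_{|P|}(1-\cos\eta(P))+\sum_{P\ni0}J_{|P|}(1+\cos\eta(P)).$$

Configurations on the ring correspond to the *slices* $\sum\eta_i=2\pi s$ with $s\in\mathbb Z+\frac12$. We have $V(0)=S$, $\nabla V(0)=0$ and $\nabla^2V(\eta)=A+O(\|\eta\|_\infty^2)$ in operator norm.

**Lemma 5.** (i) If $w$ has a zero in $[0,1]$ and $E\le S+\delta$ with $\delta\le\frac18$, then $\|\eta\|^2\le C\delta$, where we take $|\eta_i|\le\pi$.

(ii) There is a linear functional $\mathsf l$ with $\langle\xi,A\xi\rangle+\mathsf l(\xi)^2\ge c\|\xi\|^2$ for all $\xi$.

*Proof.* If $t\in[\frac14,\frac34]$, then $\phi_j\ge J_r/4$ on $\mathcal I$. So $\tilde J_{ij}\ge J_r^2/16$ for $i,j\in\mathcal I$ with $|i-j|>r$, and these pairs form a connected graph on $\mathcal I$. The remaining bonds appear in $E_{\rm out}$. The last two terms of (2) therefore sum to at least $c\|\eta\|^2$.

In (i), identity (2) forces $t\in[\frac14,\frac34]$, and the claim follows. For (ii), note that (2) only rearranges terms inside $\mathcal I$, so it holds for $V$ off the slices too. Expand it to second order at $\eta=0$ with $t=\frac12$. Writing $\sigma_jz_j=e^{\mathrm iv_j}$ with $v_0=0$, we have $w(\frac12)=\mathrm i\sum\phi_j\sigma_jv_j+O(|v|^2)$. Take $\mathsf l=b^{-1/2}\sum\phi_j\sigma_jv_j$. ∎

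Let $e_0$ be the coordinate vector of bond $0$, and put $e=n^{-1}\mathbf 1-e_0\in\mathbf 1^\perp$. Then $\langle e,Ae\rangle=-S/2+O(1/n)$. By Lemma 5(ii) and min–max, both $A$ and its compression to $\mathbf 1^\perp$ have one eigenvalue below $-c$ and all others above $c$.

Let $Y=\{y\perp\mathbf 1:\langle y,Ae\rangle=0\}$. The splitting $\mathbf 1^\perp=\mathbb Re\oplus Y$ has bounded projections. Since $\mathsf l(e)\ne0$, for $y\in Y$ we can choose $x$ with $\mathsf l(y+xe)=0$. Then

$$\langle y,Ay\rangle=\langle y+xe,A(y+xe)\rangle+x^2|\langle e,Ae\rangle|\ge c\|y\|^2. \tag{3}$$

### 3.2 The saddles

The circulant matrix $T$ has the positive trigonometric polynomial

$$\mathsf t(\omega)=\frac{\sum_{k=1}^rJ_k(1-\cos k\omega)}{1-\cos\omega}$$

as its symbol. So the entries of $T^{-1}$ decay exponentially. Those with $|i|,|j|<r$ converge exponentially fast in $n$ to

$$\mathsf G_{ij}=\frac1{2\pi}\int_0^{2\pi}\frac{\cos((i-j)\omega)}{\mathsf t(\omega)}\,d\omega .$$

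Using matrices and vectors of size $2r-1$, define

$$\Delta=-\det(1-2\mathsf GB),\qquad \ell=-\frac2D\big\langle\mathbf 1,B(1-2\mathsf GB)^{-1}\mathbf 1\big\rangle .$$

The matrix $T^{-1}A=1-2T^{-1}B$ is block triangular, with negative determinant and bounded inverse. Hence $\Delta>0$ and $\det A/\det T=-\Delta+O(e^{-cn})$.

Write $DA^{-1}\mathbf 1=\mathbf 1+g$. Then $g=2A^{-1}B\mathbf 1$ is bounded in $\ell^2$. The equation $g=2T^{-1}B(\mathbf 1+g)$ now gives $\|g\|_1\le C$ and $\sum g_i=-\ell+O(e^{-cn})$.

Let $s$ be a half-integer in a fixed bounded range, and let $\bar\eta$ be the multiple of $\mathbf 1+g$ in the slice $s$. Since $A\bar\eta$ is parallel to $\mathbf 1$, the gradient of $V$ along the slice at $\bar\eta$ is $O(\|\bar\eta\|_\infty^2\|\bar\eta\|)=O(n^{-5/2})$. The compression of $A$ has bounded inverse. The contraction principle thus gives a critical point $\eta^s$ on the slice with $\|\eta^s-\bar\eta\|=O(n^{-5/2})$. It is nondegenerate and has index one. Call the corresponding configuration $\theta^s$. With $k_s=2\pi s/n$,

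$$\|\eta^s-k_s\mathbf 1\|_1=O(1/n),\qquad E_s:=E(\theta^s)=S+\frac{2\pi^2Ds^2}{n-\ell}+O(n^{-3}). \tag{4}$$

### 3.3 Proof of (a)

Consider the box

$$N_s=\{\eta^s+xe+y:\ |x|\le\delta,\ y\in Y,\ \|y\|\le\kappa\delta\}.$$

Choose $\kappa$ large, then $\delta$ small, then $n$ large. By (3) and Taylor's formula, $V$ is strictly concave in $x$ and strictly convex in $y$ on $N_s$. Also $V\ge E_s+\delta^2$ where $\|y\|=\kappa\delta$. On the section $x=0$, the saddle is the unique minimum.

Along the line $\eta^s+xe$, $|x|\le\pi$, we have $V=S\cos^2(x/2)+O(1/n)$. So $V<S$ for $\delta\le|x|\le\pi$, and the saddle is the unique maximum on this line. At $x=\pm\pi$ the increments of $\theta$ are $O(1/n)$ modulo $2\pi$, and these small representatives sum to $2\pi(s\pm\frac12)$. The line therefore extends, at energy $O(1/n)$, to a path from $\theta^{s-1/2}$ to $\theta^{s+1/2}$. By Theorem 1, $W=s\pm\frac12$ at $x=\pm\delta$.

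Let $\Omega=\{E\le S+2\pi^2Dq^2/n\}$. By Lemma 5(i), a point of $\Omega$ at which $w$ has a zero satisfies $\|\eta\|=O(n^{-1/2})$ after a translation. By Cauchy–Schwarz, its slice has $|s|\le s_{\max}$, for some $s_{\max}\ge q$ independent of $n$. The boxes $N_s$ with $|s|\le s_{\max}$, together with their translates, are disjoint and contain all such points in their interiors.

The set $\Omega$ meets the boundary of a box only in the faces $x=\pm\delta$. Its intersection with a face is convex and contains the point $y=0$. So $W=s\pm\frac12$ on that intersection.

Define a *label* on $\Omega$. It equals $W$ outside the boxes, and $s\pm\frac12$ on the part $\pm x>0$ of each translate of $N_s$. The label is locally constant away from the sections $x=0$, and $\theta^p$ has label $p$ for $|p|\le q$.

A path from $\theta^q$ to $\theta^p$, $|p|<q$, must therefore leave $\Omega$ or cross a section with $s=q-\frac12$. In both cases its maximal energy exceeds $E_{q-1/2}$, unless it passes through a translate of $\theta^{q-1/2}$. The path constructed above attains this level. This proves (a), and (4) gives the expansion of $H_q$.

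### 3.4 Proof of (b)

We use the potential-theoretic method of [BEGK]. We give the argument because $E$ is not known to be a Morse function, and because $\theta^q$ and $\theta^{-q}$ have equal energy.

Fix $n$, and put $s=q-\frac12$ and $d=n-1$. On the flat torus of configurations modulo rotation, set

$$\mathcal D(f)=\varepsilon\int|\nabla f|^2e^{-E/\varepsilon}.$$

Let $h(\theta)$ be the probability of hitting the ball of radius $\varepsilon$ around $\theta^q$ before the target balls. It minimizes $\mathcal D$ among functions equal to $1$ on the former and $0$ on the latter. By Green's identity, there is a probability measure $\nu$ on the boundary of the $\varepsilon$-ball such that

$$\mathbb E_\nu\tau=\mathcal D(h)^{-1}\int he^{-E/\varepsilon}. \tag{5}$$

Let $-\lambda_s$ be the negative eigenvalue of $\nabla^2E(\theta^s)$, and put

$$c_\varepsilon=\frac{\lambda_s}{2\pi}\,\frac{(2\pi\varepsilon)^{d/2}}{|\det\nabla^2E(\theta^s)|^{1/2}}\,e^{-E_s/\varepsilon}.$$

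Near each saddle choose Morse coordinates, isometric to first order, in which $E=E_s-\frac12\lambda_sx^2+\frac12\sum a_jy_j^2$.

*Upper bound on $\mathcal D(h)$.* Around each translate of $\theta^s$ take a small cylinder whose lateral boundary lies above the level $E_s$. Inside it let $f$ pass from $0$ to $1$, with $\partial_xf$ proportional to $e^{-\lambda_sx^2/2\varepsilon}$. Outside the cylinders, on $\{E\le E_s+\zeta\}$, let $f$ be the indicator that the label is at least $q$. By §3.3 these definitions match for small $\zeta>0$. A Lipschitz extension to higher energies costs $o(c_\varepsilon)$. Gaussian integration gives $\mathcal D(h)\le(1+o(1))nc_\varepsilon$.

*Lower bound on $\mathcal D(h)$.* Rescaled to balls of radius $3\varepsilon$, the equation $\varepsilon\nabla\cdot\nabla h=\nabla E\cdot\nabla h$ has bounded smooth coefficients and constant boundary data. Interior and boundary gradient estimates give

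$$|\nabla h(\theta)|^2\le C\varepsilon^{-d}\int_{|\theta'-\theta|<3\varepsilon}|\nabla h|^2\le C\varepsilon^{-d-1}e^{(E(\theta)-E_s)/\varepsilon}. \tag{6}$$

So $h$ varies exponentially little along paths of bounded length in $\{E\le E_s-c\}$.

Around each translate of $\theta^{\pm s}$ take a small thin cylinder whose ends lie below $E_s$. By §3.3, the ends are joined below $E_s$ to $\theta^{\pm q}$ and $\theta^{\pm(q-1)}$. Apply Cauchy–Schwarz on the lines $y=\text{const}$, let $\varepsilon\to0$, and then shrink the cylinders. This gives

$$\mathcal D(h)\ge nc_\varepsilon\big(1+h(\theta^{-q})^2-o(1)\big).$$

Hence $\mathcal D(h)\sim nc_\varepsilon$ and $h(\theta^{-q})\to0$.

*The integral in (5).* For small $\zeta$, the set $\{E\le E(\theta^q)+\zeta\}$ consists of convex pieces around $\theta^p$, $|p|\le q$, on which $E<S/4$. By (6), we have $h=1-o(1)$ on piece $q$, $h=o(1)$ on piece $-q$, and $h\le e^{-S/(3\varepsilon)}$ on the others. Only piece $q$ contributes to leading order. Laplace's method gives $\mathbb E_\nu\tau\sim C_qe^{H_q/\varepsilon}$ with

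$$C_q=\frac{2\pi}{n\lambda_s}\left(\frac{|\det\nabla^2E(\theta^s)|}{\det\nabla^2E(\theta^q)}\right)^{1/2}. \tag{7}$$

Finally, $v(\theta)=\mathbb E_\theta\tau$ solves $\varepsilon\nabla\cdot\nabla v-\nabla E\cdot\nabla v=-1$. At scale $\sqrt\varepsilon$ around $\theta^q$, this equation has bounded coefficients. Harnack's inequality and the gradient estimate give $|v-v(\theta^q)|\le C\sqrt\varepsilon\,(1+v(\theta^q))$ on the $\varepsilon$-ball. This proves (b).

### 3.5 Proof of (c)

The determinant ratio in (7) is invariant under linear changes of coordinates, so we compute it in increments. For invertible symmetric $M$, the compression to $\mathbf 1^\perp$ has determinant $\det M\cdot\langle\mathbf 1,M^{-1}\mathbf 1\rangle/n$.

Define $T'$ and its symbol $\mathsf t'$ by replacing $J_k$ with $k^2J_k$ in $T$ and $\mathsf t$. Put

$$\gamma=\frac1{2\pi}\int_0^{2\pi}\frac{\mathsf t'(\omega)}{\mathsf t(\omega)}\,d\omega .$$

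By (4), the Hessians on $\mathbb R^n$ at $\theta^s$ and $\theta^q$ are

$$M_s=A-\tfrac12k_s^2T'+O(n^{-2}),\qquad M_q=T-\tfrac12k_q^2T'+O(n^{-2}),$$

with errors measured in trace norm. Since $A^{-1}-T^{-1}$ has bounded rank and norm, both $\operatorname{tr}A^{-1}T'$ and $\operatorname{tr}T^{-1}T'$ equal $n\gamma+O(1)$. Therefore

$$\frac{|\det M_s|}{\det M_q}=\Delta\exp\Big(\frac{2\pi^2\gamma(q^2-s^2)}n+O(n^{-2})\Big),\qquad\frac{\langle\mathbf 1,M_s^{-1}\mathbf 1\rangle}{\langle\mathbf 1,M_q^{-1}\mathbf 1\rangle}=1-\frac\ell n+O(n^{-2}).$$

Let $-\lambda$ be the bottom of the spectrum of the form $\sum_{i<j}J_{i-j}\sigma_i\sigma_j(v_i-v_j)^2$ on $\ell^2(\mathbb Z)$. It is negative: take $v$ with a unit jump at bond $0$ and a slow return to zero. The operator is a finitely supported perturbation of a nonnegative convolution, so $-\lambda$ is an eigenvalue with an exponentially decaying eigenvector. Truncate this vector to the ring. Since the Hessian there has only one negative eigenvalue and $\|M_s-A\|=O(n^{-2})$, we get $\lambda_s=\lambda+O(n^{-2})$.

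Substituting in (7), with $q^2-s^2=q-\frac14$, completes the proof. ∎

## 4. The free energy

From now on $\varepsilon=r/\beta$ and $\beta\bar J>2$.

We have $e^{\Lambda(h)}=\prod_k(1+|h|^2/j_k^2)$, where the $j_k$ are the positive zeros of the Bessel function of order zero. So $|\nabla\Lambda(h)|/|h|$ decreases strictly from $\frac12$ to $0$. Equivalently, $dI/d|m|^2$ increases strictly from $1$ to $\infty$. Thus $U$ is a strictly convex function of $|m|^2$, and it vanishes on a single circle, as claimed.

For an interval $Q$, define $F_Q$ by restricting the single integral in $F$ to $Q$, and the double integral to $\{x\in Q\text{ or }y\in Q\}$. For intervals of fixed length,

$$F_Q(m)\to0\quad\Longrightarrow\quad\min_{|a|=m_\beta}\|m-a\|_{L^2(Q)}\to0. \tag{8}$$

Indeed, chaining overlapping unit intervals shows that the double integral controls the variance of $m$ on $Q$. The term $\int U$ then fixes the modulus of the mean.

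**Lemma 6 (cutting).** Let $Q=[-L,L)$ and $F_Q(m)\le M$. There are profiles $\hat m$ and $m'$ such that:

- $\hat m=m$ on $[-L/2,L/2]$;
- $\hat m$ equals constants $a_\pm$ of modulus $m_\beta$ for $\pm x>L$;
- $m'=m$ outside $Q$;
- $F(\hat m)=F_Q(m)-F_Q(m')+o(1)$ as $L\to\infty$, uniformly for fixed $M$.

If $m$ is real and $xm(x)\ge0$ for $|x|\ge L/2$, we can take $a_\pm=\pm m_\beta$.

*Proof.* By pigeonholing, each of $[-L,-L/2]$ and $[L/2,L]$ contains an interval $[x_\pm-1,x_\pm+1]$ with free energy $O(M/L)$. By (8), $m$ is $L^2$-close there to a constant $a_\pm$.

Let $\hat m$ equal $m$ on $[x_-,x_+]$ and $a_\pm$ beyond. Let $m'$ equal $m$ outside $[x_-,x_+]$, and let it rotate uniformly from $a_-$ to $a_+$ inside, along the shorter arc. Then $F_{[x_-,x_+]}(m)=F(\hat m)+o(1)$ and $F_{[x_-,x_+]}(m')=o(1)$. All other terms of $F_Q(m)$ and $F_Q(m')$ agree. ∎

**Lemma 7 (folding at positive noise).** We have $0<F_*<\infty$. If $(J*m)(0)=0$, then $F(m)\ge F_*$. Equality implies $m=au$ with $|a|=1$ and $u$ an optimal wall. Optimal walls exist, solve $u=\nabla\Lambda(\beta J*u)$, and are Lipschitz.

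*Proof.* A step function shows that $F_*<\infty$. For $u$ in the definition of $F_*$, the continuous function $J*u$ has a zero. Applying (8) near that zero gives $F_*>0$.

By Lemma 6, $F(u)\ge F_*$ for every real $u$ with $xu(x)\ge0$ for large $|x|$. So an optimal wall minimizes $F$ under compactly supported real perturbations. The value $\nabla\Lambda(\beta J*u)$ is the unique pointwise minimizer of the convex function $v\mapsto I(v)-\beta(J*u)v$. Moving $u$ towards it on a bounded interval lowers $F$ to first order, unless the two agree. This proves the equation. Since $J$ has bounded variation, $J*u$ and hence $u$ are Lipschitz.

Now put $\sigma(x)=\operatorname{sgn}x$ and

$$\tilde J(x,y)=\sigma(x)\sigma(y)\big(J(x-y)-J(x)J(y)\big).$$

This is nonnegative by (1). If $(J*m)(0)=0$ and $u=\sigma|m|$, the computation of Lemma 4 gives

$$F(m)=F(u)+\frac\beta2|(J*u)(0)|^2+\frac\beta2\iint\tilde J(x,y)\Big(|m(x)||m(y)|-(\sigma m)(x)\cdot(\sigma m)(y)\Big)\,dx\,dy .$$

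The last two terms are nonnegative, so $F(m)\ge F(u)\ge F_*$.

In the case of equality, $u$ is an optimal wall and $(J*u)(0)=0$. Hence $\sigma(x)(J*u)(x)=\int\tilde J(x,y)|u(y)|\,dy$. We have $\tilde J(x,y)>0$ whenever

$$|x-y|<1<\max(|x|,|y|)\qquad\text{or}\qquad\max(|x|,|y|)<1<|x-y|.$$

These open relations connect $\mathbb R\setminus\{0\}$. By the equation for $u$, a zero of $u$ other than $0$ would spread along them and give $u\equiv0$, which has infinite free energy. So $u\ne0$ away from the origin. The vanishing of the double integral then forces $\sigma m$ to have a constant direction.

For existence, translate a minimizing sequence so that $(J*u)(0)=0$. Take a limit in $\mathcal X$, and use the lower semicontinuity proved next together with the equality case. ∎

**Lemma 8.** The functional $F$ is lower semicontinuous on $\mathcal X$. If $r\to\infty$ and $n/r\to\infty$, then for every closed $\mathcal K\subset\mathcal X$,

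$$\limsup r^{-1}\log\mu(z^r\in\mathcal K)\le-\inf_{\mathcal K}F .$$

*Proof.* Let $Q=[-L,L)$ with $L$ an integer, and put

$$\Psi(m)=\frac\beta2\iint_{x\in Q\text{ or }y\in Q}J(x-y)\,m(x)\cdot m(y)\,dx\,dy .$$

This is continuous on $\mathcal X$, because its kernel is square integrable. We have

$$F_Q(m)=\int_QI(m)-\Psi(m)+\frac\beta2\int_{Q^c}(J*\mathbf 1_Q)|m|^2+\text{const}. \tag{9}$$

So $F_Q$ and $F=\sup_LF_Q$ are lower semicontinuous. By a finite covering, it suffices to treat sets $\mathcal K$ that depend only on the restriction to a bounded interval.

Condition on the spins $\omega$ outside the $2Lr$ sites of $rQ$. With respect to uniform measure, the conditional law $\mu^\omega$ has density proportional to $e^{r\Psi(z^r)+O(1)}$. Under uniform measure, $z^r|_Q$ satisfies a large deviation principle with speed $r$ and rate $\int_QI(m)$, by Mogulskii's theorem [DZ, Theorem 5.1.2].

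Any sequence of boundary conditions has a weakly convergent subsequence. Varadhan's lemma [DZ, §4.3] along such subsequences gives

$$\limsup r^{-1}\log\sup_\omega\mu^\omega(z^r\in\mathcal K)\le-\inf_{\mathcal K}R_L,$$

where

$$R_L(m)=F_Q(m)-\inf\{F_Q(m'):m'=m\text{ outside }Q\}.$$

The last infimum is bounded independently of $L$ and $m$, as one sees by taking $m'=m_\beta$ on $Q$. So if $m\in\mathcal K$ and $R_L(m)$ is bounded, Lemma 6 applies. For large $L$ it gives $\hat m\in\mathcal K$ with $F(\hat m)\le R_L(m)+o(1)$. Let $L\to\infty$. ∎

We will use the seminorms

$$[m]_R=\sup_{-R\le x<y\le R}\Big|\int_x^ym\Big|.$$

They are weakly continuous on bounded sets, and they control integrals against functions of bounded variation. By (8) and Lemma 8, for all $R,\delta>0$ there is $c>0$ such that, for large $r$,

$$\mu\Big(\min_{|a|=m_\beta}[z^r-a]_R\ge\delta\Big)\le e^{-cr}. \tag{10}$$

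Note also that $w(rx)/r=(J*z^r)(x)+O(1/r)$.

**Lemma 9.** If in addition $\log n=o(r)$, then $\mu(G_q)\ge e^{-o(r)}$ for each fixed $q$.

*Proof.* Let $\Gamma_\delta$ be the set of configurations all of whose translates satisfy $\min_{|a|=m_\beta}[z^r-a]_3\le\delta$. By (10), $\mu(\Gamma_\delta)\to1$. On $\Gamma_\delta$, the field $w/r$ is locally within $O(\delta)$ of $\bar Ja$. For small $\delta$ it has a continuous argument $\Theta$, which varies by $O(\delta)$ over any $r$ consecutive sites.

We remove the winding by a reflection. If $W\ne0$, choose a site $j\in(0,n)$ with $\Theta(j)-\Theta(0)=\pi W+O(\delta)$. Its distance to $0$ on the ring exceeds $10r$. From a fixed family of $O(1/\delta)$ lines through the origin, choose one at angle $O(\delta)$ to $w_0$. Reflect $z_0,\dots,z_{j-1}$ in that line.

At both cuts, the reflection fixes the local constant $a$ up to $O(\delta)$. So the new configuration lies in $\Gamma_{C\delta}$, and $E/\varepsilon$ changes by $O(\delta r)$. The change of argument along the reflected arc is reversed, so the new winding number is $0$.

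We have used $O(n/\delta)$ maps, each preserving uniform measure. Hence $\Gamma'=\Gamma_{C\delta}\cap\{W=0\}$ satisfies $\mu(\Gamma')\ge e^{-C\delta r-o(r)}$.

Since $r/n\to0$, the shifts $\theta\mapsto\theta\pm\theta^q$ map $\Gamma'$ into $G_{\pm q}$. Moreover,

$$E(\theta+\theta^q)+E(\theta-\theta^q)-2E(\theta)\le2E(\theta^q)=O(r^3/n)=o(r\varepsilon).$$

By convexity of the exponential, $\mu(G_q)+\mu(G_{-q})\ge e^{-o(r)}\mu(\Gamma')$. The two terms on the left are equal by conjugation. Let $\delta\to0$. ∎

## 5. Proof of Theorem 3

### 5.1 Slips do not occur early

We sample the stationary process in time, as in [CS].

**Lemma 10.** Let $\mathcal K$ be closed and $0<a<\inf_{\mathcal K}F$. There is a neighbourhood $\mathcal O$ of $\mathcal K$ such that, for large $r$ and all $T>0$,

$$\mathbb P_\mu(\text{some lattice translate of }z^r\text{ enters }\mathcal O\text{ by time }T)\le n(1+T)e^{-ar}.$$

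*Proof.* Choose a closed neighbourhood $\mathcal O'$ of $\mathcal K$ with $\inf_{\mathcal O'}F>a$. Choose $\mathcal O$ with closure in the interior of $\mathcal O'$. Sample at multiples of $r^{-3}$.

The drift is at most $2r$, and the noise variance per unit time is $2r/\beta$. So a given phase moves by more than $r^{-1/4}$ within a given sampling interval with probability at most $Ce^{-cr^{3/2}}$. If no phase does so, a visit to $\mathcal O$ implies a visit to $\mathcal O'$ at the preceding sampling time. Apply Lemma 8 and a union bound. ∎

Take $\mathcal K=\{m:(J*m)(0)=0\}$, on which $F\ge F_*$ by Lemma 7. The centred profile at time $\tau_0$ has $(J*z^r)(0)=O(1/r)$. By compactness it lies in $\mathcal O$ for large $r$. Thus, for each small $\delta>0$,

$$\mathbb P_\mu(\tau_0\le T)\le n(1+T)e^{-r(F_*-\delta)}.$$

This is the lower bound in (b). Dividing by $\mu(G_q)\ge e^{-o(r)}$ gives the lower bound in (a), since $G_{q\pm1}$ cannot be reached before $\tau_0$.

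### 5.2 Slips do not occur late

Let $(\mathcal A,\mathcal A')$ be either $(G_q,G_{q+1})$, or the sets $\{W\text{ even}\}$ and $\{W\text{ odd}\}$ in either order.

**Lemma 11.** For each $\delta>0$ there is $c>0$ such that the following holds for large $r$. Let $f\in H^1$ be invariant under translations of the ring, with $0\le f\le1$ and $f=0$ on $\mathcal A'$. Suppose that

$$\varepsilon\int|\nabla f|^2d\mu\le ne^{-r(F_*+3\delta)}.$$

Then $\int_{\mathcal A}f\,d\mu\le e^{-cr}$.

*Proof.* **Step 1: a localized slip.** Choose $u$ in the definition of $F_*$ with $F(u)<F_*+\delta/2$. By truncation and mollification, we may assume that $|u|\le m_\beta$ and that $u$ is Lipschitz. For $\alpha\in[0,\pi]$ put

$$v_\alpha=m_\beta\cos\alpha-\mathrm i\,u\sin\alpha .$$

Convexity of $U$ in $|m|^2$ gives $F(v_\alpha)\le\sin^2\!\alpha\,F(u)$.

Let $\chi(x)$ be $x/L$ truncated to $[-1,1]$, and put $\mathsf m_\alpha=e^{\mathrm i\alpha\chi}v_\alpha$. Since $\iint J(x-y)|\chi(x)-\chi(y)|^2=O(1/L)$, we have $F(\mathsf m_\alpha)\le F(v_\alpha)+O(L^{-1/2})$. Fix a large integer $L$ and let $Q=[-L,L)$. Then

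$$F(\mathsf m_\alpha)\le F_*+\delta,\qquad \mathsf m_\alpha=m_\beta\text{ outside }Q,\qquad \mathsf m_0\equiv m_\beta,\qquad \mathsf m_\pi=m_\beta e^{\mathrm i\pi(1+\chi)}.$$

The profile $\mathsf m_\pi$ makes one slow positive turn, and we may assume $|J*\mathsf m_\pi-\bar J\mathsf m_\pi|<\bar Jm_\beta/8$.

Write $[\cdot]=[\cdot]_{L+3}$. We will choose a small $\kappa$, and then $\kappa'\le\kappa/8$. Constants $C$ may depend on the path, but not on $\kappa$ or $\kappa'$.

**Step 2: product measures along the path.** Let $\mathcal A_\flat$ consist of the configurations in $\mathcal A$ with $[z^r-a]\le\kappa'$ for some $|a|=m_\beta$. By (10), $\mu(\mathcal A\setminus\mathcal A_\flat)$ is exponentially small.

Fix exterior spins $\omega$ that have a completion $\theta^*\in\mathcal A_\flat$. Rotate coordinates so that its constant is $a=m_\beta$. Integrating over $[L,L+1]$ shows that the constant of any other completion in $\mathcal A_\flat$ is within $2\kappa'$ of $m_\beta$. So all these completions satisfy $[z^r-\mathsf m_0]\le C\kappa'$.

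On the sites of $rQ$, let $\nu_\alpha$ be the product measure with one-site densities

$$e^{h_{\alpha,i}\cdot z_i-\Lambda(h_{\alpha,i})},\qquad h_{\alpha,i}=\nabla I(\mathsf m_\alpha(i/r)).$$

Its means are $\mathsf m_\alpha(i/r)$. The fields $h_{\alpha,i}$ are bounded and Lipschitz in $\alpha$ and $i/r$. We claim that, uniformly in $\alpha$ and $\omega$,

$$\Big|\frac1r\log\frac{d\nu_\alpha}{d\mu^\omega}-F(\mathsf m_\alpha)\Big|\le C\big([z^r-\mathsf m_\alpha]+\kappa'\big)+o(1). \tag{11}$$

Up to errors of this size, $r^{-1}$ times the log-density of $\nu_\alpha$ is $\int_QI(\mathsf m_\alpha)$, and $\Psi(z^r)=\Psi(\mathsf m_\alpha)$. In the normalizing constant $Z^\omega$ of $\mu^\omega$, we may replace the exterior profile by $m_\beta$ at a cost $e^{O(\kappa'r)}$. Among profiles with this exterior, $\mathsf m_0$ minimizes $F$. So Varadhan's lemma and (9) give

$$r^{-1}\log Z^\omega=\Psi(\mathsf m_0)-\int_QI(\mathsf m_0)+O(\kappa')+o(1).$$

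Using (9) again proves (11).

**Step 3: a variance bound.** Hoeffding's inequality and a union bound over partial sums give

$$\nu_\alpha\big([z^r-\mathsf m_\alpha]>\kappa/2\big)\le e^{-c_1r},$$

where $c_1>0$ depends on $\kappa$ but not on $\kappa'$.

Let $\psi\in[0,1]$ be a Lipschitz cutoff in $[z^r-\mathsf m_\alpha]$, equal to $1$ below $\kappa/2$ and to $0$ above $\kappa$. Its gradient $\nabla_Q\psi$ in the interior phases is $O(\kappa^{-1}r^{-1/2})$. For small $\kappa$, (11) gives $d\nu_\alpha/d\mu^\omega\le e^{r(F_*+2\delta)}$ on the support of $\psi$.

The one-site densities are bounded above and below. By tensorization, $\nu_\alpha$ satisfies a Poincaré inequality with a constant independent of $r$. Applying it to $f\psi$ yields

$$\operatorname{Var}_{\nu_\alpha}f\le2\operatorname{Var}_{\nu_\alpha}(f\psi)+2e^{-c_1r}\le\mathcal V(\omega),$$

where

$$\mathcal V(\omega)=Ce^{r(F_*+2\delta)}\int|\nabla_Qf|^2d\mu^\omega+Ce^{-c_1r}.$$

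Translation invariance gives $\int|\nabla_Qf|^2d\mu=(2Lr/n)\int|\nabla f|^2d\mu$. By the hypothesis on $f$,

$$\int\mathcal V\,d\mu\le C(e^{-\delta r}+e^{-c_1r}).$$

**Step 4: integration along the path.** Suppose $[z^r-\mathsf m_\pi]\le\kappa$. For small $\kappa$, the rescaled field is within $\bar Jm_\beta/4$ of $\bar J\mathsf m_\pi$ on $[-L-2,L+2]$. On that interval, the rescaled field of $\theta^*$ is within $\bar Jm_\beta/4$ of a constant. Elsewhere the two fields agree. So $W=W(\theta^*)+1$, and the configuration lies in $\mathcal A'$. It follows that $\nu_\pi(f)\le e^{-c_1r}$.

By Cauchy–Schwarz and independence,

$$|\partial_\alpha\nu_\alpha(f)|=\Big|\operatorname{Cov}_{\nu_\alpha}\Big(f,\sum_i\partial_\alpha h_{\alpha,i}\cdot z_i\Big)\Big|\le C\sqrt{r\mathcal V(\omega)} .$$

Thus $\nu_0(f)\le C\sqrt{r\mathcal V(\omega)}$. On $\mathcal A_\flat$, (11) with $\alpha=0$ gives $d\mu^\omega/d\nu_0\le e^{C\kappa'r+o(r)}$. Averaging over $\omega$ and using Jensen's inequality,

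$$\int_{\mathcal A_\flat}f\,d\mu\le e^{C\kappa'r+o(r)}\big(e^{-\delta r}+e^{-c_1r}\big)^{1/2}.$$

Choose $\kappa'$ with $C\kappa'<\min(\delta,c_1)/4$. ∎

### 5.3 Conclusion

Let $\mathcal U$ be a translation-invariant open set of configurations. Let $f(\theta)$ be the probability of staying in $\mathcal U$ up to time $T$. Then $f$ is the Dirichlet semigroup on $\mathcal U$ applied to $1$. By the spectral theorem, $f\in H^1_0(\mathcal U)$ and

$$\varepsilon\int|\nabla f|^2d\mu\le\sup_{x\ge0}xe^{-2Tx}\le1/T.$$

Take $T=e^{r(F_*+3\delta)}/n$.

With $\mathcal U=G_{q+1}^c$, Lemmas 11 and 9 show that the process started from $\mu(\cdot\mid G_q)$ avoids $G_{q+1}$ until time $T$ with probability at most $e^{-cr+o(r)}$. Conjugation gives the same bound for $G_{q-1}$. Together with §5.1, this proves (a).

With $\mathcal U=\{W\text{ even}\}$ and $\mathcal U=\{W\text{ odd}\}$, Lemma 11 gives $\mathbb P_\mu(\tau_0>T)\le2e^{-cr}$. This proves (b).

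For (c), fix $\zeta>0$. Let $\mathcal K$ consist of the profiles with $(J*m)(0)=0$ whose distance from the rotated optimal walls is at least $\zeta$. By Lemma 7, compactness and lower semicontinuity, $\inf_{\mathcal K}F>F_*+4\delta$ for some $\delta>0$. By Lemma 10, and Lemma 9 in case (a), with probability tending to one no translate of $z^r$ enters the corresponding neighbourhood $\mathcal O$ before time $T=e^{r(F_*+3\delta)}/n$. We have just shown that $\tau_0\le T$ with probability tending to one.

For large $r$, a centred profile at time $\tau_0$ at distance at least $\zeta$ from the rotated optimal walls would lie in $\mathcal O$, by compactness. This proves (c). ∎

## References

[AB] G. Alberti, G. Bellettini, A nonlocal anisotropic model for phase transitions I: the optimal profile problem, *Math. Ann.* 310 (1998).

[Ba] S. Banerjee, Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle, arXiv:2610.08755.

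[BEGK] A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, Metastability in reversible diffusion processes I, *J. Eur. Math. Soc.* 6 (2004).

[BMS] N. Berglund, G. S. Medvedev, G. Simpson, Metastability in the stochastic nearest-neighbour Kuramoto model of coupled phase oscillators, *Nonlinearity* 38 (2025), 095031; arXiv:2412.15136.

[COP] M. Cassandro, E. Orlandi, E. Presutti, Interfaces and typical Gibbs configurations for one-dimensional Kac potentials, *Probab. Theory Related Fields* 96 (1993).

[COS] P. Caputo, S. Ott, A. Shapira, Relaxation time and topology in 1D $O(N)$ models, arXiv:2407.12610.

[CS] C. Cosco, A. Shapira, Topologically induced metastability in periodic XY chain, arXiv:2001.07950.

[De] L. DeVille, Transitions amongst synchronous solutions in the stochastic Kuramoto model, *Nonlinearity* 25 (2012).

[DFG] C. De Vita, J. Fernández Bonder, P. Groisman, The energy landscape of the Kuramoto model in random geometric graphs in a circle, arXiv:2402.06744.

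[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[Ka] S. Karlin, *Total Positivity*, Stanford University Press, 1968.

[LA] J. S. Langer, V. Ambegaokar, Intrinsic resistive transition in narrow superconducting channels, *Phys. Rev.* 164 (1967).

[MT] G. S. Medvedev, X. Tang, Stability of twisted states in the Kuramoto model on Cayley and random graphs, arXiv:1407.3990.

[WSG] D. A. Wiley, S. H. Strogatz, M. Girvan, The size of the sync basin, *Chaos* 16 (2006), 015103.
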